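\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{mytheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathscr I}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coh}{H}

\begin{document}
\title[Capitulation kernels and integral closure]
{Capitulation kernels over $\Z_p^d$-extensions and integral closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, resting on the fact that the Iwasawa algebra is
integrally closed, of the theorem of Lai and Tan that the capitulation kernel
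of a $\Z_p^d$-extension is pseudo-null.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
Let $p$ be any prime and let $K/k$ be a $\Z_p^d$-extension of a number field,
$d\geq 1$, with Galois group $\Gamma$ and Iwasawa algebra
$\Lambda=\Z_p[[\Gamma]]$. For a finite subextension $E/k$, write $A_E$ for the
$p$-part of the class group of $E$, and $A'_E$ for the $p$-part of the class
group of $\mathcal O_E[1/p]$. Extension of ideals defines the capitulation maps
$A_E\to A_{E'}$ and $A'_E\to A'_{E'}$ for $E\subset E'$. Let
$\dot A_E\subset A_E$ and $\dot A'_E\subset A'_E$ consist of the classes that
become trivial over some $E'\subset K$. Passing to the limit over the norm maps,
we obtain the $\Lambda$-modules
$$\dot X_K:=\varprojlim_E\dot A_E\subset X_K:=\varprojlim_E A_E,\qquad
\dot X'_K:=\varprojlim_E\dot A'_E\subset X'_K:=\varprojlim_E A'_E.$$
Our subject is the following theorem, due to Iwasawa \cite[Theorem 10]{iwa73}
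for $d=1$ and to Lai and Tan \cite[Theorem 1]{lt19} in general.

\begin{mytheorem}\label{t:cap}
The $\Lambda$-modules $\dot X_K$ and $\dot X'_K$ are pseudo-null.
\end{mytheorem}

The proof in \cite{lt19} has an algebraic half and an arithmetic half. The first
reduces to a divisibility statement in $\Lambda$. This is established by means
of Monsky's theorem \cite{mon81} on the zeros of $p$-adic power series, several
families of cyclotomic ideals, and two inductions on the variables. The second
half enlarges $k$ and computes with generators of the inertia groups, and it has
to be adapted for $\dot X'_K$.

The new step in this note is Lemma \ref{l:key}, which obtains the divisibility
in a few lines. To show that $f$ divides $x$, we check that $x/f$ preserves the
ideal of those elements of $\Lambda$ that vanish at every character of finite
order at which $f$ vanishes. Then $x/f$ is integral over $\Lambda$, and so lies
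in $\Lambda$. We never need to know what these characters are. For the
arithmetic half we use a module constructed by Kataoka
\cite[Theorems 1.3 and 1.4]{kat26}, who extended to ramified extensions a
construction of Gruenberg \cite{gru76}. What we need of it comes from one
homology sequence and is proved in Lemma \ref{l:Y}. The proof of Theorem
\ref{t:cap}, which treats both modules at once, is completed in \S\ref{su:X}.

The same setting yields the other two theorems of \cite{lt19}. Let $\Gamma$ act
on $B^\vee:=\Hom(B,\Q_p/\Z_p)$ by $(\gamma\varphi)(b)=\varphi(\gamma^{-1}b)$,
and use the duals of the capitulation maps to form
$$W_K:=\varprojlim_E A_E^\vee,\qquad W'_K:=\varprojlim_E (A'_E)^\vee.$$

\begin{mytheorem}\label{t:fg}
Both $W_K$ and $W'_K$ are finitely generated over $\Lambda$.
\end{mytheorem}

Write $M^\sharp$ for the module $M$ with $\gamma\in\Gamma$ acting as
$\gamma^{-1}$, and $\sim$ for pseudo-isomorphism.

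\begin{mytheorem}\label{t:dual}
There are pseudo-isomorphisms of torsion $\Lambda$-modules
$$W_K\sim X_K^\sharp,\qquad W'_K\sim (X'_K)^\sharp.$$
\end{mytheorem}

Theorem \ref{t:dual} goes back to Iwasawa \cite[Theorem 11]{iwa73} for $d=1$,
and partial results for general $d$ were obtained by Nekov\'a\v r
\cite[\S\S 9.4, 9.5]{nek06} and Vauclair \cite{vau09}. Lai and Tan prove Theorem
\ref{t:fg} through the cohomology of units. They then deduce Theorem
\ref{t:dual} from the first two theorems and the theory of $\Gamma$-systems of
\cite{lltt18}. Kataoka \cite[\S 6]{kat26} has reproved Theorems \ref{t:fg} and
\ref{t:dual} by reducing them to a statement on arbitrary finitely generated
$\Lambda$-modules, special cases of which are due to Lee \cite{lee18} and Lim
\cite{lim22}. In \S\ref{s:matrix} we follow his reduction, and prove that
statement by observing that a matrix and its transpose have the same elementary
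divisors. That section is included so that all three theorems are covered. It
may overlap with \cite[\S 6]{kat26}, and it is not used for Theorem \ref{t:cap}.

\subsection{Notation and standard facts}\label{su:notation}
Let $k_n$ be the fixed field of $\Gamma^{p^n}$. These fields are cofinal among
the $E$, so all limits may be taken over them. Put $A_n:=A_{k_n}$,
$A'_n:=A'_{k_n}$, and
$$\Lambda_n:=\Z_p[\Gamma/\Gamma^{p^n}]=\Lambda/\I_n,\qquad
Q_n:=\Q_p[\Gamma/\Gamma^{p^n}],\qquad Q:=\varprojlim_n Q_n.$$
The ring $Q$, which also appears in \cite{lltt18}, contains
$\Lambda=\varprojlim\Lambda_n$. Each $Q_n$ is a finite product of fields, so each
transition map is the projection onto a subproduct. Hence \emph{$Q$ is a product
of fields}, each of which is a factor of some $Q_n$.

For $m\geq n$, let $\nu_{n,m}\in\Lambda$ be the sum of a set of representatives
of $\Gamma^{p^n}/\Gamma^{p^m}$. Let $\varepsilon_n:Q_n\to\Q_p$ take the
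coefficient of the identity. Suppose $q\in Q_m$ has image $\bar q\in Q_n$. For
$\gamma\in\Gamma$, the coefficient of $\gamma$ in $\nu_{n,m}q$ equals its
coefficient in $\bar q$, since both are the sum of the coefficients of $q$ over
the coset $\gamma\Gamma^{p^n}$. In particular,
\begin{equation}\label{e:coeff}
\nu_{n,m}q\in\Lambda_m\iff\bar q\in\Lambda_n,\qquad\text{and}\qquad
\varepsilon_m(\nu_{n,m}q)=\varepsilon_n(\bar q).
\end{equation}

A $\Lambda$-module is pseudo-null if it is finitely generated and its
localization at every prime of height one is zero. We write $B_\tor$ for the
$\Z_p$-torsion submodule of $B$. Apart from elementary algebra, we use only the
following textbook facts.
\begin{enumerate}
\item[(a)] The ring $\Lambda$ is a noetherian unique factorization domain. A
compact $\Lambda$-module $Y$ is finitely generated if $Y/\I_0Y$ is finitely
generated over $\Z_p$. A finitely generated $Y$ equals $\varprojlim Y/\I_nY$. Two
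finitely generated torsion modules are pseudo-isomorphic if their localizations
at each prime of height one are isomorphic. See \cite[Chapter V]{nsw08}.
\item[(b)] The homology of a profinite group $G$ with coefficients in compact
$\Z_p[[G]]$-modules has long exact sequences, compatible with conjugation,
corestriction and transfer. The group $\coh_1(G,\Z_p)$ is the maximal abelian
pro-$p$ quotient of $G$. For a closed subgroup $D$, Shapiro's lemma identifies
the map $\coh_1(G,\Z_p[[G/D]])\to\coh_1(G,\Z_p)$ with the natural map
$\coh_1(D,\Z_p)\to\coh_1(G,\Z_p)$. See \cite[Chapter 6]{rz10}.
\item[(c)] Only places above $p$ can ramify in $K/k$. The Artin map identifies
$A_n$ with the Galois group of the maximal unramified abelian $p$-extension of
$k_n$, and $A'_n$ with that of the largest subextension in which all places above
$p$ split completely. It is Galois equivariant, and it turns the norm into the
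corestriction and the capitulation map into the transfer. See \cite{at09}.
\end{enumerate}

\section{Towers of coinvariants}\label{s:towers}

\subsection{A divisibility lemma}\label{su:key}

\begin{lemma}\label{l:key}
Let $f,x\in\Lambda$ with $f\neq0$. Suppose that for every $n$ there is an
$m\geq n$ such that $\nu_{n,m}x\in f\Lambda+\I_m$. Then $x\in f\Lambda$.
\end{lemma}

\begin{proof}
The ideal $\fa:=\Lambda\cap fQ$ of $\Lambda$ is finitely generated, and it is
non-zero because it contains $f$. It suffices to show that $x\fa\subset f\fa$,
for then $x/f$ is integral over the integrally closed domain $\Lambda$.

Let $a\in\fa$. In a product of fields we have $fQ=f^2Q$, so $a=f\eta$ with
$\eta\in fQ$. Given $n$, choose $m\geq n$ and $u\in\Lambda$ with
$\nu_{n,m}x\equiv uf\pmod{\I_m}$. Multiplying by $\eta$ gives
$$\nu_{n,m}\cdot x\eta=ua\quad\text{in }Q_m.$$
The right-hand side lies in $\Lambda_m$, so by \eqref{e:coeff} the image of
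$x\eta$ in $Q_n$ lies in $\Lambda_n$. As $n$ is arbitrary,
$x\eta\in\Lambda\cap fQ=\fa$. Therefore $xa=f\cdot x\eta\in f\fa$.
\end{proof}

\subsection{The kernels of the maps $\nu_{n,m}$}\label{su:norm}
Let $Y$ be a finitely generated $\Lambda$-module. Since
$\nu_{n,m}\I_n\subset\I_m$, multiplication by $\nu_{n,m}$ defines a map
$Y/\I_nY\to Y/\I_mY$.

\begin{definition}\label{d:dot}
Let $\dot Y$ be the submodule of those $y\in Y$ such that for every $n$ there is
an $m\geq n$ with $\nu_{n,m}y\in\I_mY$.
\end{definition}

\begin{proposition}\label{p:null}
The module $\dot Y$ is pseudo-null.
\end{proposition}

\begin{proof}
It is finitely generated because $\Lambda$ is noetherian. Suppose that
$y\in\dot Y$ has non-zero image in $Y_\fp$, where $\fp=(\pi)$ is a prime of height
one. Over the discrete valuation ring $\Lambda_\fp$, the module $Y_\fp$ is a
direct sum of cyclic modules. Hence, for some power $f$ of $\pi$, there is a
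$\Lambda$-linear map $\phi:Y\to\Lambda_\fp/f\Lambda_\fp$ with $\phi(y)\neq0$.
After multiplying $\phi$ by an element of $\Lambda\smallsetminus\fp$, we may
assume that it takes values in the submodule $\Lambda/f\Lambda$. Any lift
$x\in\Lambda$ of $\phi(y)$ now satisfies the hypothesis of Lemma \ref{l:key}.
Thus $\phi(y)=0$, a contradiction.
\end{proof}

\begin{remark}
In \cite[Proposition 2.2.3]{lt19}, the $\I_m$ are replaced by larger ideals
$\mathscr J_m$ with $\omega\mathscr J_m\subset\I_m$ for a fixed non-zero
$\omega\in\Lambda$. The proof above gives that statement as well: apply Lemma
\ref{l:key} to $\omega f$ and $\omega x$. We shall not need this.
\end{remark}

\subsection{The modules $\dot X_K$ and $\dot X'_K$}\label{su:X}
The next lemma and the construction in its proof are Kataoka's \cite{kat26}.

\begin{lemma}\label{l:Y}
There are a finitely generated $\Lambda$-module $Y$ and $\Lambda$-isomorphisms
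$$A_n\simeq(Y/\I_nY)_\tor,\qquad n\geq0,$$
under which, for $m\geq n$, the norm $A_m\to A_n$ becomes the natural projection
and the capitulation map $A_n\to A_m$ becomes multiplication by $\nu_{n,m}$. The
same holds for the groups $A'_n$, with another module $Y'$.
\end{lemma}

\begin{proof}
Let $L$ be the maximal extension of $k$ that is unramified at every place, finite
or infinite, not above $p$. It contains $K$ and the Hilbert class field of every
$k_n$. Put $G:=\Gal(L/k)$ and $G_n:=\Gal(L/k_n)$. For each place $v\mid p$ of
$k$, let $D_v\subset G$ be the inertia group of a place of $L$ above $v$. Define
the profinite $G$-set $\Omega:=\coprod_{v\mid p}G/D_v$ and the augmentation
sequence
$$0\longrightarrow\Delta\longrightarrow\Z_p[[\Omega]]\longrightarrow\Z_p
\longrightarrow0.$$
Let $Y:=\coh_0(\Gal(L/K),\Delta)$. This is a compact $\Lambda$-module with
$\coh_0(G_n,\Delta)=Y/\I_nY$, so we have the exact sequence
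\begin{equation}\label{e:homology}
\coh_1(G_n,\Z_p[[\Omega]])\xrightarrow{\ \iota\ }\coh_1(G_n,\Z_p)
\xrightarrow{\ \partial\ }Y/\I_nY\longrightarrow\Z_p[G_n\backslash\Omega].
\end{equation}

The group $G_n$ has finitely many orbits on $\Omega$, and its stabilizers are its
inertia subgroups at the places above $p$. By Shapiro's lemma, applied to each
orbit, these subgroups generate the image of $\iota$. By class field theory, the
cokernel of $\iota$ is therefore the finite group $A_n$. The last term of
\eqref{e:homology} is free of finite rank over $\Z_p$. It follows that $\partial$
identifies $A_n$ with $(Y/\I_nY)_\tor$. It also follows that $Y/\I_0Y$ is
finitely generated over $\Z_p$, so $Y$ is finitely generated over $\Lambda$.

The map $\partial$ commutes with the action of $G$, and with the corestriction
and the transfer between $G_m$ and $G_n$. In degree one, these two maps induce the
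norm and the capitulation map, by \S\ref{su:notation}(c). In degree zero, they
are the projection and multiplication by $\nu_{n,m}$.

To obtain $Y'$, read ``decomposition'' for ``inertia'' throughout. The cokernel
of $\iota$ is then $A'_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cap}]
Lemma \ref{l:Y} embeds $X_K$ in $\varprojlim Y/\I_nY=Y$. If $y\in\dot X_K$, then
for each $n$ its image in $A_n$ becomes trivial in some $A_m$, which means that
$\nu_{n,m}y\in\I_mY$. Thus $\dot X_K\subset\dot Y$, and likewise
$\dot X'_K\subset\dot Y'$. Now apply Proposition \ref{p:null}.
\end{proof}

\section{Presentation matrices}\label{s:matrix}
For an $r\times s$ matrix $P$ over $\Lambda$, acting on column vectors, put
\begin{align*}
T_n(P)&:=\ker\big(\Lambda_n^r/P\Lambda_n^s\to Q_n^r/PQ_n^s\big)
=(\Lambda_n^r/P\Lambda_n^s)_\tor,\\
T(P)&:=\ker\big(\Lambda^r/P\Lambda^s\to Q^r/PQ^s\big).
\end{align*}
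A linear system over $Q$ can be solved in each field factor separately, so it is
solvable if and only if it is solvable over every $Q_n$. Since
$\Lambda^r/P\Lambda^s=\varprojlim\Lambda_n^r/P\Lambda_n^s$, this gives
\begin{equation}\label{e:lim}
T(P)=\varprojlim_nT_n(P).
\end{equation}

\subsection{The transpose}\label{su:transpose}
Let $P^t$ be the transpose of $P$. Transposed presentations are a familiar tool
in Iwasawa theory, see \cite{jan89}, and the pairing below is the classical
linking pairing of a matrix.

\begin{lemma}\label{l:pairing}
We have $\varprojlim_nT_n(P)^\vee\simeq T(P^t)^\sharp$, the limit being taken
over the duals of the maps $\nu_{n,m}$.
\end{lemma}

\begin{proof}
Represent classes in $T_n(P)$ and $T_n(P^t)$ by $x=P\xi\in\Lambda_n^r$ and
$w=P^t\eta\in\Lambda_n^s$, with $\xi\in Q_n^s$ and $\eta\in Q_n^r$. Set
$$\langle x,w\rangle_n:=\varepsilon_n(\eta^tx)=\varepsilon_n(w^t\xi)
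\quad\text{in }\Q_p/\Z_p.$$
The two expressions show that this depends neither on $\xi$ nor on $\eta$, and
that it vanishes if either is integral. So it defines a pairing on
$T_n(P)\times T_n(P^t)$.

The form $(a,b)\mapsto\varepsilon_n(a^tb)$ identifies each of $\Lambda_n^r$ and
$\Lambda_n^s$ with its $\Z_p$-dual, and makes $P^t$ the adjoint of $P$. Choose
$\Z_p$-bases in which $P:\Lambda_n^s\to\Lambda_n^r$ is diagonal, with non-zero
entries $p^{e_i}$, and use the dual bases for $P^t$. Our pairing becomes the
direct sum of the pairings $(a,b)\mapsto ab/p^{e_i}$ on $\Z/p^{e_i}\Z$. Hence it
is perfect. As $\langle\gamma x,w\rangle_n=\langle x,\gamma w\rangle_n$ for
$\gamma\in\Gamma$, we get $T_n(P)^\vee\simeq T_n(P^t)^\sharp$.

Finally, let $x\in T_n(P)$, and let $w\in T_m(P^t)$ have image
$\bar w\in T_n(P^t)$. The first expression for the pairing and \eqref{e:coeff}
give $\langle\nu_{n,m}x,w\rangle_m=\langle x,\bar w\rangle_n$. So the dual of
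$\nu_{n,m}$ is the projection, and we conclude by \eqref{e:lim} for $P^t$.
\end{proof}

\begin{lemma}\label{l:smith}
The modules $T(P)$ and $T(P^t)$ are finitely generated, torsion, and
pseudo-isomorphic.
\end{lemma}

\begin{proof}
They are subquotients of $\Lambda^r$ and $\Lambda^s$, hence finitely generated.
Let $\fp$ be a prime of height one and put $Q_\fp:=\Lambda_\fp\otimes_\Lambda Q$.
Localization is exact, so $\Lambda_\fp\subset Q_\fp$ and
$$T(P)_\fp=\ker\big(\Lambda_\fp^r/P\Lambda_\fp^s\to Q_\fp^r/PQ_\fp^s\big).$$
Choose invertible matrices $U,V$ over the discrete valuation ring $\Lambda_\fp$
such that $UPV$ is diagonal, with non-zero entries $f_1,\dots,f_l$. A zero row
contributes $\ker(\Lambda_\fp\to Q_\fp)=0$. Therefore
$$T(P)_\fp\simeq\bigoplus_{i=1}^l(\Lambda_\fp\cap f_iQ_\fp)/f_i\Lambda_\fp.$$
In particular $T(P)$ is torsion. The matrix $V^tP^tU^t$ is diagonal with the same
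non-zero entries, so $T(P^t)_\fp\simeq T(P)_\fp$. Now use
\S\ref{su:notation}(a).
\end{proof}

\subsection{The modules $W_K$ and $W'_K$}\label{su:W}

\begin{proof}[Proof of Theorems \ref{t:fg} and \ref{t:dual}]
Write the module of Lemma \ref{l:Y} as $Y=\Lambda^r/P\Lambda^s$, so that
$A_n\simeq T_n(P)$. By \eqref{e:lim} and Lemma \ref{l:pairing},
$$X_K\simeq T(P),\qquad W_K\simeq T(P^t)^\sharp.$$
The assertions on $W_K$ follow from Lemma \ref{l:smith}. For $W'_K$, use a
presentation of $Y'$.
\end{proof}

The refinement for eigenspaces in \cite{lt19} follows in the same way. Suppose
that $K$ is abelian over a subfield $k_0$ of $k$, with group $\Gamma\times\Theta$,
where $\Theta$ is finite of order prime to $p$. For a character
$\chi:\Theta\to\bar\Q_p^\times$, put $\mathcal O:=\Z_p[\chi]$, and let $M_\chi$
be the $\chi$-eigenspace of $\mathcal O\otimes_{\Z_p}M$. The field $L$ in the
proof of Lemma \ref{l:Y} is Galois over $k_0$, so we may form $\Omega$ from
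$\Gal(L/k_0)$ and the places of $k_0$ above $p$. The stabilizers in $G_n$ are
unchanged, and the lemma now holds $\Theta$-equivariantly. The module
$(A_n^\vee)_\chi$ is the $\mathcal O[1/p]/\mathcal O$-dual of
$(A_n)_{\chi^{-1}}\simeq(Y_{\chi^{-1}}/\I_nY_{\chi^{-1}})_\tor$, and likewise for
$A'_n$. Lemmas \ref{l:pairing} and \ref{l:smith} hold, with the same proofs, when
$\Z_p$ is replaced by $\mathcal O$. Applied to presentations of $Y_{\chi^{-1}}$
and $Y'_{\chi^{-1}}$ over $\mathcal O[[\Gamma]]$, they give
$$(W_K)_\chi\sim\big((X_K)_{\chi^{-1}}\big)^\sharp,\qquad
(W'_K)_\chi\sim\big((X'_K)_{\chi^{-1}}\big)^\sharp.$$

\begin{thebibliography}{LLTT18}

\bibitem[AT09]{at09} E. Artin and J. Tate, \emph{Class Field Theory}, AMS Chelsea,
2009.

\bibitem[Gru76]{gru76} K. W. Gruenberg, \emph{Relation Modules of Finite Groups},
CBMS Regional Conf. Ser. in Math. \textbf{25}, Amer. Math. Soc., 1976.

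\bibitem[Iwa73]{iwa73} K. Iwasawa, \emph{On $\Z_l$-extensions of algebraic number
fields}, Ann. of Math. \textbf{98} (1973), 246--326.

\bibitem[Jan89]{jan89} U. Jannsen, \emph{Iwasawa modules up to isomorphism}, Adv.
Stud. Pure Math. \textbf{17} (1989), 171--207.

\bibitem[Kat26]{kat26} T. Kataoka, \emph{Construction of Galois modules describing
ideal class groups and applications to Iwasawa theory}, arXiv:2610.29071.

\bibitem[LLTT18]{lltt18} K. F. Lai, I. Longhi, K.-S. Tan and F. Trihan,
\emph{Pontryagin duality for Iwasawa modules and abelian varieties}, Trans. Amer.
Math. Soc. \textbf{370} (2018), 1925--1958.

\bibitem[LT19]{lt19} K. F. Lai and K.-S. Tan, \emph{Capitulation kernels of class
groups over $\Z_p^d$-extensions}, arXiv preprint, March 2019.

\bibitem[Lee18]{lee18} J. Lee, \emph{Structure of Mordell--Weil groups over
$\Z_p$-extensions}, arXiv:1809.10351.

\bibitem[Lim22]{lim22} M. F. Lim, \emph{Comparing direct limit and inverse limit of
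even $K$-groups in multiple $\Z_p$-extensions}, arXiv:2209.10059.

\bibitem[Mon81]{mon81} P. Monsky, \emph{On $p$-adic power series}, Math. Ann.
\textbf{255} (1981), 217--227.

\bibitem[Nek06]{nek06} J. Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque
\textbf{310} (2006).

\bibitem[NSW08]{nsw08} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of
Number Fields}, 2nd ed., Springer, 2008.

\bibitem[RZ10]{rz10} L. Ribes and P. Zalesskii, \emph{Profinite Groups}, 2nd ed.,
Springer, 2010.

\bibitem[Vau09]{vau09} D. Vauclair, \emph{Sur la dualit\'e et la descente
d'Iwasawa}, Ann. Inst. Fourier \textbf{59} (2009), 691--767.

\end{thebibliography}

\end{document}
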